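# Asymptotic analysis of shell-based thermal lattice metamaterials by direct energy comparison

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the convergence theorem of Zhang and Liu, which expresses the asymptotic directional conductivity (ADC) of a shell lattice through a Poisson equation on its middle surface. After one change of unknown, the energy of the shell can be compared, layer by layer, with the energy of the surface. The comparison bounds the effective conductivity from both sides and requires no uniform Poincaré inequality, compactness argument or weak limit. The same energy identity yields the third-order accuracy of ADC, with an explicit relative error that depends only on the thickness and the largest principal curvature. We also recover the sharp upper bound of ADC, its equality condition, and the optimality of triply periodic minimal surfaces.

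## 1. Introduction

A shell lattice is the solid obtained by giving a small thickness to a smooth periodic surface. Lattices built on *triply periodic minimal surfaces* (TPMS) conduct heat particularly well for their weight. Zhang and Liu [1] explained this through the *asymptotic directional conductivity* (ADC), the limiting ratio of effective conductivity to volume fraction as the thickness vanishes. Their main result, the convergence theorem, identifies ADC with an energy on the middle surface. Their sharp upper bound and the optimality of TPMS both rest on it.

The proof in [1, Appendices C and D] tracks the minimizing temperature field. It rescales the shell in local charts, establishes a thickness-independent Poincaré inequality by contradiction, extracts weakly convergent subsequences, identifies their limits, and passes to the limit in the energy. The third-order error estimate [1, Appendix E] then combines these weak limits with an expansion of the Laplacian of an approximate solution.

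In this paper, we prove the same results without studying the minimizer. Write a point of the shell as $x=y+t\mathbf n(y)$, with $y$ on the middle surface. Under a macroscopic gradient $\boldsymbol p$, every total temperature field $u(x)+\boldsymbol p\cdot x$ can be rewritten as $v(y,t)+\boldsymbol p\cdot y$. In the unknown $v$, the tangential energy of each layer is the surface energy up to a factor $1+O(t)$, while the normal energy is nonnegative and vanishes if $v$ is independent of $t$. These two observations prove the convergence theorem. Completing a square then gives third-order accuracy.

Section 2 discusses earlier work, and Section 3 fixes the model. Section 4 presents the results, numbered as in [1], with the complete proof of the convergence theorem in Section 4.1. Section 5 concludes. Appendix A contains a lemma for the equality condition, and Appendix B proves the third-order estimate. No result of [1] is assumed.

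## 2. Related work

### 2.1. Conductivity of periodic surfaces

The variational description of effective conductivity is standard [2], as is the Hashin–Shtrikman bound for isotropic composites [3]. Anderson and Wennerström [4] obtained the factor $2/3$ for diffusion along minimal surfaces of cubic symmetry. Huang [5] showed that a periodic matrix-valued measure attains the upper Wiener bound exactly when it is realized by a stationary varifold. Once the surface formula for ADC is known, the equality condition of Theorem 3 is a smooth instance of that principle.

### 2.2. Asymptotic analysis

The argument of [1] adapts its authors' analysis of elastic shell lattices, which builds on the shell theory of Ciarlet and Lods [6]. Cell problems on lower-dimensional sets, and their approximation by thickened sets, are also studied in homogenization with respect to measures [7].

The general tools used here are classical. Comparing Dirichlet energies in normal coordinates is familiar from the spectral theory of thin Neumann domains; see Schatzman [8]. The lower bound in Appendix B is a form of the complementary energy principle, used for error estimates by Prager and Synge [9]. Related estimates for dimension reduction are due to Repin, Sauter and Smolianski [10].

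Two ideas come from [1, Appendices E and F]: the normal correction $-t\,\boldsymbol p\cdot\mathbf n$ in the trial fields, and the cancellation of terms odd in $t$ in the trial energy. Our simplification is to apply that correction to *every* competitor, as a change of unknown. The lower bound then becomes as direct as the upper bound.

## 3. Shell lattice metamaterial

Let $Y=[-1,1]^3$ be the unit cell, regarded as the torus $\mathbb T^3=\mathbb R^3/(2\mathbb Z)^3$. Let $\omega\subset\mathbb T^3$ be a closed smooth embedded surface with unit normal $\mathbf n$. Its shape operator $\boldsymbol b=-d\mathbf n$ has eigenvalues $c_1,c_2$, the principal curvatures. We put $H=(c_1+c_2)/2$ and $c=\max_\omega\max(|c_1|,|c_2|)$.

Throughout, $\epsilon>0$ is small enough that $\epsilon c<1$ and
$$
\Phi(y,t)=y+t\,\mathbf n(y)
$$
embeds $\omega\times[-\epsilon,\epsilon]$ in $\mathbb T^3$. The shell is $\Omega^\epsilon=\Phi(\omega\times(-\epsilon,\epsilon))$, and its volume fraction is $\rho_\epsilon=|\Omega^\epsilon|/|Y|$.

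For an isotropic base material of conductivity $\kappa>0$, the effective conductivity in the unit direction $\boldsymbol p$ is
$$
\kappa_\epsilon(\omega;\boldsymbol p)=\frac{\kappa}{|Y|}E_\epsilon,
\qquad
E_\epsilon:=\inf_{u\in H^1(\Omega^\epsilon)}\int_{\Omega^\epsilon}|\nabla u+\boldsymbol p|^2 .
\tag{1}
$$
The zero-mean normalization of $u$ in [1] does not affect this value. By density, it suffices to consider functions $u$ that are smooth up to the boundary. On $\omega$, we write $p_3=\boldsymbol p\cdot\mathbf n$ and $\boldsymbol p_\omega=\boldsymbol p-p_3\mathbf n$. Differential operators applied to fields on $\omega$ are intrinsic.

**Remark 1.** If $\omega$ has no global normal, the computations below are made on the double cover of pairs $(y,\mathbf n)$. All integrals double, and functions on the shell correspond to functions invariant under $(\mathbf n,t)\mapsto(-\mathbf n,-t)$. Our trial functions are invariant and our lower bounds hold for all functions, so the proofs are unchanged.

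## 4. Asymptotic analysis

Following [1], define the ADC by
$$
\kappa_A(\omega;\boldsymbol p):=\lim_{\epsilon\to0}\frac{\kappa_\epsilon(\omega;\boldsymbol p)}{\rho_\epsilon}.
\tag{2}
$$

### 4.1. Convergence theorem

**Theorem 1.** *The limit (2) exists and equals*
$$
\kappa_A(\omega;\boldsymbol p)=\frac{\kappa}{|\omega|}\int_\omega|\nabla\bar u+\boldsymbol p_\omega|^2,
\qquad\text{where}\quad
\Delta\bar u=-\operatorname{div}\boldsymbol p_\omega\ \text{ on }\omega .
\tag{3}
$$

The statement makes sense by a classical fact [11, Chapter 6]. On a closed smooth surface, a Poisson equation whose smooth right-hand side integrates to zero over each component has a smooth solution, unique up to a locally constant function.

*Proof.* Put $\boldsymbol\xi=\nabla\bar u+\boldsymbol p_\omega$ and $E=\int_\omega|\boldsymbol\xi|^2$. Since $\operatorname{div}\boldsymbol\xi=0$, the field $\boldsymbol\xi$ is $L^2$-orthogonal to all gradients. Hence every smooth $f$ on $\omega$ satisfies
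$$
\int_\omega|\nabla f+\boldsymbol p_\omega|^2=E+\int_\omega|\nabla(f-\bar u)|^2\ \ge\ E .
\tag{4}
$$

**Step i** (change of unknown). Set
$$
v(y,t)=u(\Phi(y,t))+t\,p_3(y),\qquad \boldsymbol\eta=\nabla_y v+\boldsymbol p_\omega .
$$
The map $u\mapsto v$ is a bijection between smooth functions on $\overline{\Omega^\epsilon}$ and on $\omega\times[-\epsilon,\epsilon]$. In local Cartesian coordinates it reads
$$
u(x)+\boldsymbol p\cdot x=v(y,t)+\boldsymbol p\cdot y,\qquad x=\Phi(y,t).
$$
At a given point $y$, choose orthonormal principal directions $\boldsymbol\tau_1,\boldsymbol\tau_2$. The differential of $\Phi$ sends $\boldsymbol\tau_\alpha$ to $(1-tc_\alpha)\boldsymbol\tau_\alpha$ and $\partial_t$ to $\mathbf n$, so its Jacobian is $J=(1-tc_1)(1-tc_2)>0$. Differentiating the last display gives
$$
(\nabla u+\boldsymbol p)\cdot\boldsymbol\tau_\alpha=\frac{\boldsymbol\eta\cdot\boldsymbol\tau_\alpha}{1-tc_\alpha}\quad(\alpha=1,2),
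\qquad
(\nabla u+\boldsymbol p)\cdot\mathbf n=\partial_tv .
\tag{5}
$$
Therefore
$$
\int_{\Omega^\epsilon}|\nabla u+\boldsymbol p|^2
=\int_{-\epsilon}^{\epsilon}\int_\omega\Big(A_t\boldsymbol\eta\cdot\boldsymbol\eta+J\,(\partial_tv)^2\Big)\,dy\,dt,
\tag{6}
$$
where $A_t=J\,(\mathbf I-t\boldsymbol b)^{-2}$. In the basis $\boldsymbol\tau_1,\boldsymbol\tau_2$,
$$
A_t=\operatorname{diag}\left(\frac{1-tc_2}{1-tc_1},\ \frac{1-tc_1}{1-tc_2}\right).
\tag{7}
$$

**Step ii** (comparison). Both entries of (7) lie between $\Lambda^{-1}$ and $\Lambda:=(1+\epsilon c)/(1-\epsilon c)$. For arbitrary $v$, drop the last term of (6) and apply (4) to $f=v(\cdot,t)$ for each $t$. This bounds the energy below by $2\epsilon\Lambda^{-1}E$. For the choice $v(y,t)=\bar u(y)$, the last term vanishes and $\boldsymbol\eta=\boldsymbol\xi$, so the energy is at most $2\epsilon\Lambda E$. Thus
$$
\Lambda^{-1}E\le\frac{E_\epsilon}{2\epsilon}\le\Lambda E .
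$$
Integrating $J$ gives
$$
|\Omega^\epsilon|=2\epsilon|\omega|+\frac23\epsilon^3\int_\omega c_1c_2 .
\tag{8}
$$
Since $\Lambda\to1$, we conclude that $\kappa_\epsilon/\rho_\epsilon=\kappa E_\epsilon/|\Omega^\epsilon|\to\kappa E/|\omega|$. $\square$

**ADC matrix.** The field $\boldsymbol\xi$ is linear in $\boldsymbol p$. Hence $\kappa_A(\omega;\boldsymbol p)=\boldsymbol k_A\boldsymbol p\cdot\boldsymbol p$ for a symmetric matrix $\boldsymbol k_A$. By polarization, the effective conductivity matrix $\boldsymbol k_\epsilon$ satisfies $\boldsymbol k_\epsilon/\rho_\epsilon\to\boldsymbol k_A$.

### 4.2. Upper bound of ADC

A closed surface is a *cylinder parallel to* $\boldsymbol p$ if $p_3\equiv0$ on it, or equivalently if translations along $\boldsymbol p$ preserve it.

**Theorem 2.** *We have*
$$
\kappa_A(\omega;\boldsymbol p)\le\frac{\kappa}{|\omega|}\int_\omega(1-p_3^2),
\tag{9}
$$
*with equality exactly when each component of $\omega$ is minimal or a cylinder parallel to $\boldsymbol p$.*

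*Proof.* Take $f=0$ in (4) and use $|\boldsymbol p_\omega|^2=1-p_3^2$. This gives (9), with equality exactly when $\nabla\bar u=0$, that is, when $\operatorname{div}\boldsymbol p_\omega=0$. Taking the tangential trace of the derivative of $\boldsymbol p-p_3\mathbf n$ yields
$$
\operatorname{div}\boldsymbol p_\omega=p_3\operatorname{tr}\boldsymbol b=2Hp_3 .
\tag{10}
$$
Equality is therefore equivalent to $Hp_3\equiv0$. By Lemma 1 in Appendix A, this holds exactly when $H\equiv0$ or $p_3\equiv0$ on each component. $\square$

**Remark 2.** For connected $\omega$, this is the statement in [1]. Otherwise the alternative must be read componentwise. For example, take the Schwarz P surface together with a thin round tube along one of its straight channels. This union attains equality in the direction of the tube, but is neither minimal nor a cylinder.

### 4.3. The optimal ADC of TPMS

The *average asymptotic conductivity* is $\kappa_A^{Avg}(\omega)=\frac13\operatorname{tr}\boldsymbol k_A$. Here a TPMS means any closed embedded minimal surface in $\mathbb T^3$, flat ones included.

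**Theorem 3.** *We have $\kappa_A^{Avg}(\omega)\le\frac23\kappa$, with equality exactly when $\omega$ is a TPMS.*

*Proof.* Sum (9) over the three coordinate directions and use $\sum_i(1-n_i^2)=2$. By (10), equality holds exactly when $Hn_i\equiv0$ for $i=1,2,3$, that is, when $H\equiv0$. $\square$

An ADC that does not depend on $\boldsymbol p$ equals its average, so the isotropic case follows.

**Theorem 4.** *If $\kappa_A(\omega;\boldsymbol p)$ is independent of $\boldsymbol p$, then it is at most $\frac23\kappa$, with equality exactly when $\omega$ is a TPMS.*

**Remark 3.** The inequality of Theorem 3 extends, as in [1], to compact surfaces with boundary and to variable offsets of size at most $\epsilon$. Indeed, $v=0$ in (5) gives the pointwise bound $|\nabla u+\boldsymbol p|^2\le(1-p_3^2)/(1-\epsilon c)^2$. Integrating over such a shell and summing over the coordinate directions bounds its average conductivity per unit volume fraction by $\frac23\kappa(1-\epsilon c)^{-2}$.

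### 4.4. Third-order accuracy of ADC

Step ii bounded each layer separately. Pairing the layers $t$ and $-t$ gains one order in $\epsilon$.

**Theorem 5.** *For every $\epsilon$ as in Section 3,*
$$
\left|\kappa_\epsilon(\omega;\boldsymbol p)-\frac{2\epsilon|\omega|}{|Y|}\kappa_A(\omega;\boldsymbol p)\right|
\le\delta\,\frac{2\epsilon|\omega|}{|Y|}\kappa_A(\omega;\boldsymbol p),
\qquad
\delta:=\frac{2\epsilon^2c^2}{3(1-\epsilon^2c^2)} .
\tag{11}
$$
*In particular, the left-hand side is $O(\epsilon^3)$.*

Appendix B contains the proof.

**Remark 4.** By (8), we also have $\kappa_\epsilon=\rho_\epsilon\kappa_A+O(\epsilon^3)$. For a TPMS with isotropic ADC, this reads $\kappa_\epsilon=\frac23\kappa\rho_\epsilon+O(\rho_\epsilon^3)$. The Hashin–Shtrikman upper bound [3] at volume fraction $\rho$ is
$$
\frac{2\kappa\rho}{3-\rho}=\frac23\kappa\rho+\frac29\kappa\rho^2+O(\rho^3).
$$
Such a lattice therefore meets this bound to first order in $\rho$ and falls below it at second order.

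## 5. Conclusion

The convergence theorem for ADC follows from the energy identity (6) and the minimality (4) of the surface solution. These two formulas replace the rescaling, the uniform Poincaré inequality and the weak-convergence analysis of the original proof. Because the argument consists of inequalities at fixed thickness, it also supplies the explicit error bound (11), which can be evaluated from the middle surface alone.

## Appendix A. Auxiliary lemma

This lemma is needed only for the equality condition of Theorem 2.

**Lemma 1.** *If $\omega$ is connected and $Hp_3\equiv0$, then $H\equiv0$ or $p_3\equiv0$.*

*Proof.* Let $Z$ be the interior of $\{p_3=0\}$. It contains the open set $\{H\ne0\}$, so $H\equiv0$ if $Z$ is empty. By connectedness, it suffices to show that $Z$ is closed.

Fix $y_0\in\overline Z$, and let $\boldsymbol r$ be the position vector of a local lift of $\omega$ to $\mathbb R^3$. Applying (10) to the coordinate directions gives $\Delta\boldsymbol r=2H\mathbf n$. The height $s=\boldsymbol p\cdot\boldsymbol r$ is therefore harmonic, and its gradient $\boldsymbol p_\omega$ equals $\boldsymbol p\neq0$ at $y_0$. Let $\sigma$ be a local harmonic conjugate, so that $\nabla\sigma=\mathbf n\times\nabla s$. Then $(s,\sigma)$ are conformal coordinates on a disc $D$ around $y_0$, in which
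$$
\partial_s\boldsymbol r=\frac{\boldsymbol p_\omega}{|\boldsymbol p_\omega|^2},
\qquad
(\partial_s^2+\partial_\sigma^2)\boldsymbol r=\frac{2H\mathbf n}{|\boldsymbol p_\omega|^2}.
$$

Consider the smooth map $\boldsymbol w=\partial_s\boldsymbol r-\boldsymbol p$. By the first formula, it vanishes on $D\cap Z$. By the second, it is harmonic on $D\setminus\overline Z$, where $H=0$. The union of these two open sets is dense in $D$, so $(\partial_s^2+\partial_\sigma^2)\boldsymbol w=0$ throughout $D$ by continuity.

Harmonic functions on a planar disc are real analytic, and $\boldsymbol w$ vanishes on the nonempty open set $D\cap Z$. Hence $\boldsymbol w\equiv0$. Thus $\boldsymbol p=\partial_s\boldsymbol r$ is tangent to $\omega$ throughout $D$, and $y_0\in Z$. $\square$

## Appendix B. Third-order accuracy of ADC

*Proof of Theorem 5.* In the notation of Section 4.1, the claim (11) is $|E_\epsilon-2\epsilon E|\le2\epsilon\delta E$.

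The part of the first entry of (7) that is even in $t$ satisfies
$$
\frac12\left(\frac{1-tc_2}{1-tc_1}+\frac{1+tc_2}{1+tc_1}\right)
=1+\frac{t^2c_1(c_1-c_2)}{1-t^2c_1^2}
\le1+\frac{2t^2c^2}{1-\epsilon^2c^2}.
$$
The mean of this entry over $[-\epsilon,\epsilon]$ is therefore at most $1+\delta$. The same holds for the second entry, by exchanging $c_1$ and $c_2$. The matrix $A_t^{-1}$ has the same entries in the opposite order, and neither $\boldsymbol\xi$ nor the principal directions depend on $t$. Consequently,
$$
\int_{-\epsilon}^{\epsilon}\int_\omega A_t^{\pm1}\boldsymbol\xi\cdot\boldsymbol\xi\,dy\,dt\le2\epsilon(1+\delta)E .
\tag{12}
$$

Taking $v=\bar u$ in (6) gives $E_\epsilon\le2\epsilon(1+\delta)E$.

For arbitrary $v$, expanding $|A_t^{1/2}\boldsymbol\eta-A_t^{-1/2}\boldsymbol\xi|^2\ge0$ gives
$$
A_t\boldsymbol\eta\cdot\boldsymbol\eta\ge2\,\boldsymbol\eta\cdot\boldsymbol\xi-A_t^{-1}\boldsymbol\xi\cdot\boldsymbol\xi .
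$$
For each $t$, the difference $\boldsymbol\eta-\boldsymbol\xi=\nabla_y(v-\bar u)$ is a gradient on $\omega$, so $\int_\omega\boldsymbol\eta\cdot\boldsymbol\xi=E$. Dropping the last term of (6) and using (12), we obtain
$$
E_\epsilon\ge4\epsilon E-2\epsilon(1+\delta)E=2\epsilon(1-\delta)E .\qquad\square
$$
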